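\documentclass[11pt, letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,times}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks]{hyperref}

\def\dm{d_{\mathrm{min}}}
\def\eps{\varepsilon}
\newcommand{\md}{\operatorname{md}}
\newcommand{\ecc}{\operatorname{ecc}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\near}{\rightsquigarrow}
\newcommand{\Pass}{\textup{\textbf{PASS}}}
\newcommand{\Fail}{\textup{\textbf{FAIL}}}
\newcommand{\Abort}{\textup{\textbf{ABORT}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Approximating Min-Diameter: Acyclic and General}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{min-diameter} of a directed graph is the largest value of $\min(d(u,v),d(v,u))$ over pairs of vertices. For unweighted DAGs, Berger, Kaufmann and Vassilevska Williams [ESA 2023] used fast matrix multiplication to obtain a $\frac32$-approximation in time $O(m^{1.426}n^{0.288})$, and an almost-$\frac32$-approximation in time $O(m^{0.713}n)$. We lower these runtimes to $\tO(mn^{2/3})$ and $\tO(m^{2/3}n)$. Both algorithms are deterministic and combinatorial, and the first allows edge weights.

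For general directed graphs, the best factor known in truly subquadratic time was $3$. We give a $(2+\eps)$-approximation in expected time $\tO(m\sqrt{n/\eps})$ and, for unweighted graphs, a $2$-approximation in expected time $\tO(mn^{2/3})$.

Finally, we show that beating $\frac32$ in weighted DAGs, or $2$ in weighted directed graphs, in truly subquadratic time would give a truly subquadratic algorithm for checking reachability of a list of pairs in a sparse DAG. So would a $\frac32$-approximation for weighted DAGs in time $O(m^{4/3-\gamma})$ with $\gamma>0$.
\end{abstract}

\section{Introduction}

Abboud, Vassilevska Williams and Wang \cite{avw} defined the \emph{min-distance} of two vertices of a directed graph as $\dm(u,v)=\min(d(u,v),d(v,u))$. Its maximum over all pairs is the \emph{min-diameter}, which we write $\md(G)$. Unlike the usual diameter, this quantity can be finite in a directed acyclic graph (DAG).

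A shortest-path computation from each vertex finds $\md(G)$ in time $\tO(mn)$, where $n$ and $m$ count vertices and edges and the tilde hides polylogarithmic factors. On sparse graphs this is quadratic. One therefore asks which approximation factors can be reached in \emph{truly subquadratic} time, meaning $O(m^{2-\gamma})$ for a constant $\gamma>0$, and how quickly. The main difficulty is that $\dm$ violates the triangle inequality.

A $(c,a)$-approximation is a value between $\md(G)$ and $c\cdot\md(G)+a$. When $a=0$ we call it a $c$-approximation.

\subsubsection*{Min-Diameter in DAGs}

A near-linear time $2$-approximation for DAGs appears in \cite{avw}. For unweighted DAGs, Dalirrooyfard and Kaufmann \cite{dk} gave a $(\frac32,\frac12)$-approximation in time $O(m^{0.414}n^{1.522}+n^{2+o(1)})$. Berger, Kaufmann and Vassilevska Williams \cite{bkv} then broke the quadratic barrier for sparse unweighted DAGs. Their main theorem gives a $(\frac32,\frac12)$-approximation in time $O(m^{0.713}n)$ and a $\frac32$-approximation in time $O(m^{1.426}n^{0.288})$. They also give a $\frac32$-approximation in time $O(m^{1.171}n^{0.543})$ when $m\le n^{1.283}$. Without fast matrix multiplication, their two runtimes are $\tO(m^{3/4}n)$ and $\tO(m^{5/4}n^{1/2})$.

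Our first result improves each of these $\frac32$ and $(\frac32,\frac12)$ bounds, and allows weights in the $\frac32$-approximation.

\begin{theorem}\label{thm:dag}
A $\frac32$-approximation of the min-diameter of a weighted DAG can be computed in time
\[
O\big(\min(mn^{2/3},\,m^{1/2}n^{3/2})\log n\big).
\]
A $(\frac32,\frac12)$-approximation of the min-diameter of an unweighted DAG can be computed in time $O(m^{2/3}n\log n)$. Both algorithms are deterministic and use no matrix multiplication.
\end{theorem}

On sparse graphs the exponent drops from $1.713$ to $\frac53$. The exponent of \cite{bkv} depends on the matrix multiplication exponent $\omega$, so it benefits from the recently announced bound $\omega\le\frac94$ \cite{omega}. However, it reaches $\frac53$ only if $\omega=2$. On very dense graphs, Zwick's $\tO(n^\omega)$-time approximation of all distances \cite{zwick} remains an alternative.

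As in \cite{dk,bkv}, we cut off the ball around each vertex when it meets a center, and test pairs by intersecting balls. Those papers make each ball small. We instead make each vertex belong to few balls, so that all intersecting pairs can be listed. This idea comes from the clusters of Thorup and Zwick \cite{tz} and their use in distance oracles \cite{pr}; see \cite{krqv} for recent applications of oracle techniques to the standard diameter. In a DAG, we show that one greedy sweep finds suitable centers. A second sweep then replaces the recursion and the interval-growing procedure of \cite{bkv}.

\subsubsection*{Min-Diameter in General Graphs}

For graphs with cycles, Dalirrooyfard et al.\ \cite{d19} obtained a $3$-approximation in time $\tO(m\sqrt n)$. In near-linear time, Chechik and Zhang \cite{cz} obtained factor $4$, and Kirkpatrick \cite{kirk} recently obtained factor $3$. The known reductions \cite{avw,bkv} only concern factors below $2$, and the gap between $2$ and $3$ is pointed out in \cite{bkv}. To our knowledge, no factor below $3$ was known in truly subquadratic time. We close this gap.

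\begin{theorem}\label{thm:general}
For $0<\eps\le1$, a $(2+\eps)$-approximation of the min-diameter of a weighted directed graph can be computed in expected time $\tO(m\sqrt{n/\eps})$.

If all weights are at most $W\ge1$, a $2$-approximation can be computed in expected time $\tO(mn^{2/3}W^{1/3})$. The output of both algorithms is always correct.
\end{theorem}

We use random samples to partition the vertices, as in \cite{d19}. We also use them to prune Dijkstra searches, with separate samples for each range of distances. This pruning follows the girth algorithms of Chechik, Liu, Rotem and Sidford \cite{clrs} and of Dalirrooyfard and Vassilevska Williams \cite{dv}; a sampling lemma from those papers is also used in \cite{kirk}. The new observation is that, when $\md(G)\le D$, pruned searches estimate every distance up to $D$ with additive error about $D$. The reason is that every tournament has a small dominating set.

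\subsubsection*{Conditional Lower Bounds}

The evidence in \cite{avw,bkv} that $\frac32$ and $2$ are the right factors rests on the Strong Exponential Time Hypothesis. A refutation of the Exponential Time Hypothesis, and hence of its strong form, was announced in October 2026 \cite{eth}. We therefore give reductions from a different problem.

In \emph{Pair Reachability}, the input is a DAG $H$ with at most $M$ vertices and edges, and pairs $(x_1,y_1),\dots,(x_p,y_p)$ with $2\le p\le M$. The question is whether $x_i$ reaches $y_i$ for every $i$. This contains, for every $k$, the All-Nodes $k$-Cycle problem used by Abboud, Dalirrooyfard, Li and Vassilevska Williams \cite{adlv} for roundtrip diameter: split the first layer into a source copy and a sink copy. We know of no algorithm for Pair Reachability running in time $O(M^{2-\Omega(1)})$.

\begin{theorem}\label{thm:lb}
Let $\gamma,\delta>0$. Each of the following algorithms for min-diameter, with weights in $\{0,1,2,3\}$, would solve Pair Reachability in time $O(M^{2-\Omega(1)})$:
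\begin{enumerate}
\item[(a)] a $(\frac32-\delta)$-approximation for DAGs in time $O(m^{2-\gamma})$;
\item[(b)] a $(\frac53-\delta)$-approximation for DAGs in time $O(m^{4/3-\gamma})$;
\item[(c)] a $(2-\delta)$-approximation for directed graphs in time $O(m^{2-\gamma})$.
\end{enumerate}
\end{theorem}

Unless Pair Reachability has a truly subquadratic algorithm, the threshold for truly subquadratic approximation is thus $\frac32$ in weighted DAGs and $2$ in weighted directed graphs.

Two questions remain open. We do not determine the best exponent for a $\frac32$-approximation in sparse weighted DAGs: our results place it between $\frac43$ (conditionally) and $\frac53$. In particular, we do not match the $\tO(m^{3/2})$ bound known for the standard diameter \cite{clrstv}. We also do not remove the $\eps$ from Theorem~\ref{thm:general} when the weights are large.

\subsection{Preliminaries}

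We work on a word RAM with $O(\log n)$-bit words. Weights are nonnegative integers bounded by some $W\ge1$ that is polynomial in $n$. Input graphs have no loops or parallel edges. We assume $n\ge2$ and $m\ge n-1$, since the min-diameter is infinite if $m<n-1$. We write $\ecc(v)=\max_u\dm(u,v)$.

The vertices of a DAG are numbered $1,\dots,n$ in topological order, so $\dm(a,b)=d(a,b)$ for $a<b$. In a DAG, all distances into and out of one vertex can be computed in time $O(m)$.

Let $\phi$ be a nondecreasing real function. A \emph{$\phi$-tester} takes an integer $D\ge0$ and returns either \Pass, guaranteeing $\md(G)\le\phi(D)$, or \Fail, guaranteeing $\md(G)>D$. We use the standard binary search.

\begin{lemma}\label{lem:search}
With $O(\log n)$ calls to a $\phi$-tester, one can detect that $\md(G)=\infty$ or find a value between $\md(G)$ and $\phi(\md(G))$.
\end{lemma}

\begin{proof}
If the tester fails at $nW$, then $\md(G)=\infty$. Otherwise, regard $-1$ as a failing value, and bisect between a failing value and a larger passing value until they are consecutive, say $D-1$ and $D$. Then $D\le\md(G)\le\phi(D)$, and we output $\phi(D)$.
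\end{proof}

\subsection{Techniques}

We prove two lemmas here, one for each algorithm. The first takes the place of the neighborhood covers of \cite{dk,bkv}.

\begin{lemma}\label{lem:sweep}
Given a DAG, a radius $r\ge0$ and an integer $k\ge1$, one can compute in time $O(mk)$ a set of at most $2n/k$ \emph{centers}, a \emph{cutoff} $f(a)\in\{a,\dots,n+1\}$ for each vertex $a$, and the \emph{balls}
\[
B(a)=\{v : a\le v<f(a),\ d(a,v)\le r\},
\]
with the distances $d(a,v)$ for $v\in B(a)$, such that:
\begin{enumerate}
\item[(i)] if $f(a)\le n$, then $f(a)$ is a center and $d(a,f(a))\le r$;
\item[(ii)] every vertex belongs to at most $k$ balls.
\end{enumerate}
If the DAG is unweighted and $r$ is an integer, the time is also $O(m+nk^2)$.
\end{lemma}

\begin{proof}
Start with empty balls, and process $v=1,\dots,n$. A vertex $a$ is \emph{active} from the start of step $a$ until it receives a cutoff. In step $v$ we compute the set $C(v)$ of active vertices $a$ with $d(a,v)\le r$, along with these distances. If
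\begin{equation}\label{eq:center}
|C(v)|>k\qquad\text{or}\qquad\sum_{a\in C(v)}|B(a)|>k^2,
\end{equation}
we make $v$ a center and set $f(a)=v$ for all $a\in C(v)$. Otherwise we store $C(v)$ and add $v$ to $B(a)$ for all $a\in C(v)$. Vertices still active at the end receive the cutoff $n+1$.

At the start of step $v$, every active $a$ has $B(a)=\{u<v:d(a,u)\le r\}$. So the final balls are as stated, and (i) and (ii) hold. In particular $\sum_a|B(a)|\le nk$.

Each vertex receives only one cutoff. Hence the first condition in \eqref{eq:center} creates at most $n/k$ centers. A center created by the second condition finalizes balls of total size above $k^2$, so there are at most $nk/k^2=n/k$ of these.

To compute $C(v)$, note that it contains $v$. If it contains $a\ne v$, then the predecessor $u$ of $v$ on a shortest path from $a$ lies in $B(a)$, so $a$ is in the stored list $C(u)$. It therefore suffices to scan the stored list of each in-neighbor $u$ of $v$, and to minimize $d(a,u)+w(u,v)$ for each active $a$ found. This takes $O(k)$ time per edge.

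In the unweighted case, we scan a copy of $C(u)$ holding only the entries with $d(a,u)\le r-1$. We delete an inactive entry from this copy when we first meet it, which costs $O(nk)$ overall. Every other entry $a$ scanned for the edge $(u,v)$ has $a\in C(v)$ and $u\in B(a)$. So step $v$ scans at most $\sum_{a\in C(v)}|B(a)|$ such entries. This is at most $k^2$ if $v$ is not a center, and its total over all centers is at most $nk$.
\end{proof}

The second lemma concerns arbitrary directed graphs. Fix $D$. Write $x\near y$ if $d(x,y)\le D$, and call $v$ \emph{bad} if $\ecc(v)>D$. Let $\mu$ be the distribution
\[
\mu(v)=\frac1{2n}+\frac{\operatorname{outdeg}(v)}{2m},
\]
and draw $t\le n$ independent \emph{samples} $s_1,\dots,s_t$ from $\mu$.

For a set $X$ of vertices, build $R(X)$ by going through the samples in order. Keep $s_i$ if $s_i\in X$ and no previously kept sample $s$ has $s\near s_i$. Let
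\[
U(X)=\{x\in X:\text{no } s\in R(X)\text{ has } s\near x\}.
\]

\begin{lemma}\label{lem:dominate}
Let $X$ be fixed independently of the samples. Put $L=\lceil10\log_2n\rceil+1$ and $\theta=20(\ln n)/t$. With probability at least $1-2n^{-9}$, either some sample is bad, or both $|R(X)|\le L$ and $\mu(U(X))\le\theta$.
\end{lemma}

\begin{proof}
Say that $x$ \emph{removes} $y$ if $x$ is bad or $x\near y$. Every vertex removes itself, and of any two vertices at least one removes the other.

Let $U_0=X$. Call step $i$ a \emph{hit} if $s_i\in U_{i-1}$. After a hit, obtain $U_i$ from $U_{i-1}$ by deleting everything that $s_i$ removes. Otherwise let $U_i=U_{i-1}$. If no sample is bad, then the hits give exactly the kept samples, and $U_t=U(X)$.

Condition on the first $i-1$ samples, and put $u=\mu(U_{i-1})$. A hit has probability $u$. The expected mass deleted in step $i$ is
\begin{equation}\label{eq:drop}
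\sum_{x,y\in U_{i-1}}\mu(x)\mu(y)\,\mathbf 1[x\text{ removes }y]\ \ge\ u^2/2 .
\end{equation}
Thus, given a hit, the expected remaining mass is at most $u/2$.

Let $N_i$ count the hits among the first $i$ steps. It follows that $2^{N_i}\mu(U_i)$ is a nonnegative supermartingale with initial value at most $1$. If there are more than $L$ hits, then the set is nonempty after the $L$th hit, so the supermartingale reaches $2^L/(2n)$. By the maximal inequality, this has probability at most $2n2^{-L}\le n^{-9}$.

For the mass, we may assume $\theta<1$. Let $Y_i=\mu(U_i)\mathbf 1[\mu(U_i)>\theta]$. By \eqref{eq:drop}, $\mathbb E[Y_i]\le(1-\theta/2)\mathbb E[Y_{i-1}]$. Markov's inequality gives $\Pr[\mu(U_t)>\theta]\le e^{-\theta t/2}/\theta\le n^{-9}$.
\end{proof}

\section{Min-diameter approximation in DAGs}

Section~\ref{sec:daglb} proves parts (a) and (b) of Theorem~\ref{thm:lb}. Section~\ref{sec:dagalg}, which does not depend on it, proves Theorem~\ref{thm:dag}.

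\subsection{Conditional lower bounds in DAGs}\label{sec:daglb}

We first apply the standard bit gadget to a Pair Reachability instance. Add to $H$ an isolated vertex $z_{\ell,\beta}$ for each of the $O(\log p)$ bit positions $\ell$ and each $\beta\in\{0,1\}$. Define
\[
X_i=\{x_i\}\cup\{z_{\ell,\beta}:\text{bit $\ell$ of $i$ is }\beta\},\qquad
Y_i=\{y_i\}\cup\{z_{\ell,\beta}:\text{bit $\ell$ of $i$ is not }\beta\}.
\]
If $i\ne i'$, then $X_i$ meets $Y_{i'}$. There is a path from $X_i$ to $Y_i$ exactly when $x_i$ reaches $y_i$.

In all our reductions, the edges of $H$ and of its copies have weight $0$. We also use new vertex sets $A=\{a_1,\dots,a_p\}$ and $B=\{b_1,\dots,b_p\}$. An edge to or from a set stands for an edge to or from each of its members.

The next lemma lets us add many forward edges cheaply. It plays the role of the shortcutting gadget in \cite{avw}.

\begin{lemma}\label{lem:jumps}
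Let $G_0$ be a weighted DAG whose topological order is a list $P$ followed by a list $Q$. Form $G_1$ by adding a \emph{jump}, an edge of weight $D$, from each vertex to every later vertex of the same list. In linear time one can add $O(|P|+|Q|)$ vertices and edges to $G_0$ so that the resulting DAG $G_2$ has the same distances as $G_1$ on $P\cup Q$, and $\md(G_1)\le D$ implies $\md(G_2)\le D$.
\end{lemma}

\begin{proof}
Let $P=(v_1,v_2,\dots)$. Insert a twin $v_i'$ just before each $v_i$. Add edges $(v_i',v_i)$ and $(v_i',v_{i+1}')$ of weight $0$, and edges $(v_i,v_{i+1}')$ of weight $D$. Treat $Q$ in the mirror-image way, placing each twin just after its original.

A path between two originals whose nonempty interior consists of twins has the same effect as one jump, and every jump is realized in this way. This proves the claim about distances.

Two vertices on the same side, twins included, have min-distance at most $D$. A twin on the $P$ side reaches its original at cost $0$, and a twin on the $Q$ side is reached from its original at cost $0$. This handles pairs on opposite sides.
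\end{proof}

It therefore suffices to analyze $G_1$, while counting only the edges of $G_0$.

\begin{proof}[Proof of Theorem~\ref{thm:lb}(a)]
Let $P$ list $A$, then $H$, then a new vertex $e$. Let $Q=B$ and $D=2$. Add edges of weight $1$ from $a_i$ to $X_i$, from $Y_i$ to $b_i$, from $H$ to $e$, and from $e$ to $B$. There are $\tO(M)$ edges.

\textbf{YES case.} Every $a_i$ reaches every $b_{i'}$ through $H$ at cost $2$. The rest of $P$ reaches $B$ through $e$ at cost at most $2$. So $\md(G_1)\le2$.

\textbf{NO case.} Suppose $x_i$ does not reach $y_i$. A path from $a_i$ to $b_i$ must use a jump or pass through $e$. In either case it has weight at least $3$.

A $(\frac32-\delta)$-approximation separates these cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}(b)]
Let $g=\lceil\sqrt p\rceil$, and assign distinct pairs $(u(i),j(i))\in[g]^2$ to the indices $i$. Take $2g$ copies of $H$, called $Z_1,\dots,Z_g$ and $C_1,\dots,C_g$. Let $P$ list $A,Z_1,\dots,Z_g$ and then new vertices $h_1,\dots,h_g,e$. Let $Q$ list $C_1,\dots,C_g,B$. Put $D=3$ and add the following edges:
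\begin{itemize}
\item weight $2$ from $a_i$ to the copy of $X_i$ in every $C_u$, and weight $1$ from the copy of $Y_i$ in $C_{u(i)}$ to $b_i$;
\item weight $2$ from $a_i$ to the copy of $x_i$ in $Z_{j(i)}$, and weight $0$ from the copy of $y_i$ in $Z_{j(i)}$ to $h_{u(i)}$;
\item weight $2$ from $a_i$ to $h_u$ for every $u\ne u(i)$, and weight $1$ from each $h_u$ to $C_u$;
\item weight $0$ from $P\setminus(A\cup\{e\})$ to $e$, and weight $3$ from $e$ to $Q$.
\end{itemize}
There are $\tO(M^{3/2})$ edges.

\textbf{YES case.} Every $a_i$ reaches every $b_{i'}$ through $C_{u(i')}$ at cost $3$. It reaches every $h_u$ at cost $2$, and hence every $C_u$ at cost at most $3$. The rest of $P$ reaches $Q$ through $e$ at cost $3$. So $\md(G_1)\le3$.

\textbf{NO case.} Suppose $x_i$ does not reach $y_i$, and consider a path from $a_i$ to $b_i$.

Assume first that it has no edge of weight $3$. It enters $b_i$ from $Y_i$ in $C_{u(i)}$. It enters $C_{u(i)}$ either from $a_i$ at $X_i$, or from $h_{u(i)}$. In the second case it crosses $Z_{j(i)}$ from $x_i$ to $y_i$, because the pairs $(u(i),j(i))$ are distinct. Both cases are impossible.

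So the path has an edge of weight $3$. If this is not its first edge, the path has weight at least $5$, since all edges leaving $a_i$ have weight at least $2$. If it is the first edge, it is a jump within $P$. Every vertex of $P$ is at distance at least $2$ from $B$, so the weight is again at least $5$.

A $(\frac53-\delta)$-approximation separates these cases in time $\tO(M^{3/2}+M^{2-3\gamma/2})$.
\end{proof}

\subsection{A $\frac32$-approximation algorithm}\label{sec:dagalg}

Our tester has two versions. The \emph{edge version} allows weights and uses radii $r^+=r^-=D/2$. The \emph{vertex version} is for unweighted DAGs and uses $r^+=\lfloor D/2\rfloor$ and $r^-=\lceil D/2\rceil$.

Lemma~\ref{lem:sweep} with radius $r^+$ gives cutoffs $f(a)$ and balls $B^+(a)$. Its mirror image with radius $r^-$ gives cutoffs $g(b)\in\{0,\dots,b\}$ and balls
\[
B^-(b)=\{v:g(b)<v\le b,\ d(v,b)\le r^-\}.
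\]
Call a pair $a<b$ \emph{open} if $b<f(a)$ and $g(b)<a$. The centers will take care of all pairs that are not open.

For open pairs we use a set $J(a)$. In the vertex version, $b\in J(a)$ means $B^+(a)\cap B^-(b)\ne\varnothing$. In the edge version, it means that some edge $(x,y)$ satisfies
\[
x\in B^+(a),\qquad y\in B^-(b),\qquad d(a,x)+w(x,y)+d(y,b)\le D.
\]
Using a middle edge to avoid additive error follows \cite{clrstv,bkv}.

\begin{algorithm}[ht]
\KwIn{DAG $G$, threshold $D$, integer $k\ge1$.}
\KwOut{\Pass\ $\Rightarrow\md(G)\le D+r^-$;\quad \Fail\ $\Rightarrow\md(G)>D$.}
Compute $f,B^+$ and $g,B^-$ using Lemma~\ref{lem:sweep}\;
Compute distances into and out of all centers of both sweeps\;
\lIf{some center $s$ has $\ecc(s)>D$}{\Fail}
\For{$a=n,n-1,\dots,1$}{
  Compute $J(a)$\;
  \lIf{some open pair $(a,b)$ has $b\notin J(a)$}{\Fail}
}
\Pass\;
\caption{Min-diameter tester for DAGs}\label{alg:dag}
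\end{algorithm}

\begin{lemma}\label{lem:dagcorrect}
Both versions of Algorithm~\ref{alg:dag} produce a correct output.
\end{lemma}

\begin{proof}
We first claim that an open pair $(a,b)$ has $b\in J(a)$ if and only if $d(a,b)\le D$. The forward direction follows from the definition of $J(a)$.

Conversely, suppose $d(a,b)\le D$ and take a shortest path. Every vertex $v$ on it satisfies $g(b)<a\le v\le b<f(a)$, so neither cutoff excludes $v$. In the vertex version, the vertex of the path at distance $\min(d(a,b),\lfloor D/2\rfloor)$ from $a$ lies in both balls. In the edge version, let $x$ be the last vertex of the path, other than $b$, with $d(a,x)\le D/2$. Let $y$ be its successor. Either $y=b$ or $d(a,y)>D/2$, so $d(y,b)\le D/2$. The edge $(x,y)$ shows that $b\in J(a)$.

The claim shows that \Fail\ is correct. Now suppose the algorithm passes, and let $a<b$. If the pair is open, then $d(a,b)\le D$. If $f(a)\le b$, then
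\[
d(a,b)\le d(a,f(a))+d(f(a),b)\le r^++D,
\]
because $f(a)$ is a center. If $g(b)\ge a$, then symmetrically $d(a,b)\le D+r^-$. Since $r^+\le r^-$, \Pass\ is correct.
\end{proof}

\begin{lemma}\label{lem:dagtime}
The vertex version runs in time $O(mn/k+nk^2)$. The edge version runs in time $O(mn/k+k\min(mk,n^2))$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:sweep} bounds the time for the two sweeps, and the searches from the centers take time $O(mn/k)$. For each vertex $y$, we store the list of the at most $k$ vertices $b$ with $y\in B^-(b)$.

In the vertex version, we compute $J(a)$ by scanning the list of each $x\in B^+(a)$. Since $\sum_a|B^+(a)|\le nk$, the total time is $O(nk^2)$.

In the edge version, we first scan the edges leaving vertices of $B^+(a)$. For each head $y$ we record the least value of $d(a,x)+w(x,y)$. We then scan the list of each recorded $y$ once. Each edge is scanned for at most $k$ sources $a$, so at most $\min(mk,n^2)$ pairs $(a,y)$ are recorded. The total time is $O(mk+k\min(mk,n^2))$.

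It remains to test the open pairs. As $a$ decreases, we maintain the set $\{b:g(b)<a<b\}$ as a doubly linked list in increasing order. On moving to $a$, we delete the members with $g(b)=a$, which we find by bucketing. We also insert $a+1$ at the front if $g(a+1)<a$. These updates take $O(n)$ time in total.

The open pairs $(a,b)$ correspond to the prefix of the list with $b<f(a)$. We mark $J(a)$ and walk along this prefix, failing at the first unmarked vertex. This takes time $O(|J(a)|+1)$, which is absorbed by the cost of computing $J(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dag}]
The edge version is a tester with $\phi(D)=3D/2$. It takes time $O(mn^{2/3})$ for $k=\lceil n^{1/3}\rceil$, and time $O(m^{1/2}n^{3/2})$ for $k=\lceil\sqrt{m/n}\rceil$. The vertex version is a tester with $\phi(D)=3D/2+1/2$. It takes time $O(m^{2/3}n)$ for $k=\lceil m^{1/3}\rceil$. Now apply Lemma~\ref{lem:search}.
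\end{proof}

\section{Min-diameter approximation in general graphs}

\subsection{Conditional lower bound in general graphs}

We keep the notation $H,X_i,Y_i,A,B$ from Section~\ref{sec:daglb}.

\begin{proof}[Proof of Theorem~\ref{thm:lb}(c)]
Take $H$, $A$, $B$ and three new vertices $h_A,h_H,h_B$. Add edges of weight $1$ from $a_i$ to $X_i$, from $A$ to $h_A$, from $H$ to $h_H$, and from $h_B$ to $B$. Add edges of weight $0$ from $Y_i$ to $b_i$, from $h_A$ to $A$, from $B$ to $h_B$, and from $h_H$ to every other vertex. There are $\tO(M)$ edges.

\textbf{YES case.} The vertices of $H\cup\{h_H\}$ reach all vertices at cost at most $1$. The vertices of $A\cup\{h_A\}$ reach each other, and all of $B\cup\{h_B\}$, at cost at most $1$. The vertices of $B\cup\{h_B\}$ also reach each other at cost at most $1$. So the min-diameter is at most $1$.

\textbf{NO case.} Suppose $x_i$ does not reach $y_i$. There is no path from $b_i$ to $a_i$. Every edge leaving $a_i$ has weight $1$ and leads to $X_i\cup\{h_A\}$, and no path of weight $0$ leads from that set to $b_i$. So $\dm(a_i,b_i)\ge2$.

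A $(2-\delta)$-approximation separates these cases.
\end{proof}

\subsection{A $(2+\eps)$-approximation algorithm}

We use the notation of Lemma~\ref{lem:dominate}. Besides $D$ and the number $t\le n$ of samples, the tester has an integer parameter $\eta\ge1$. Put
\[
h=\lceil10(n/t)\ln n\rceil,\qquad\rho=\min(D,Wh),\qquad q=\lfloor\rho/\eta\rfloor+1 .
\]
We assume $q\le n^2$.

Call $x$ a \emph{splitter} of the pair $\{a,b\}$ if $a\near x\near b$ or $b\near x\near a$. A pair of distinct vertices is \emph{settled} if some sample is a splitter of it. Settled pairs have min-distance at most $2D$.

The tester lists the unsettled pairs, of which there will be few. It checks them using distance estimates $\hat d$ defined below. It may also return \Abort, in which case we run it again with fresh samples.

\begin{algorithm}[ht]
\KwIn{Directed graph $G$, threshold $D$, integers $t$ and $\eta$.}
\KwOut{\Pass\ $\Rightarrow\md(G)\le2D+\eta-1$;\quad \Fail\ $\Rightarrow\md(G)>D$;\quad or \Abort.}
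Draw $s_1,\dots,s_t$ from $\mu$, and run Dijkstra into and out of each\;
\lIf{some sample is bad}{\Fail}
List the unsettled pairs (Lemma~\ref{lem:pairs})\;
Run the pruned search from every vertex (Lemma~\ref{lem:prune})\;
\lIf{every unsettled $\{a,b\}$ has $\min(\hat d(a,b),\hat d(b,a))\le2D+\eta-1$}{\Pass}
Take one violating pair $\{a,b\}$ and compute $\dm(a,b)$ with Dijkstra\;
\leIf{$\dm(a,b)>D$}{\Fail}{\Abort}
\caption{Min-diameter tester for general graphs}\label{alg:general}
\end{algorithm}

\begin{lemma}\label{lem:pairs}
If no sample is bad, then the unsettled pairs can be listed from the sample distances in time $O(nt)$ plus their number. Moreover, with probability at least $1-n^{-3}$, either some sample is bad or both of the following hold:
\begin{enumerate}
\item[(i)] every unsettled pair has fewer than $h$ splitters;
\item[(ii)] there are $O(nh)$ unsettled pairs.
\end{enumerate}
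\end{lemma}

\begin{proof}
Suppose no sample is bad. Give each vertex $v$ the signature $(\{i:v\near s_i\},\{i:s_i\near v\})$. Group the vertices by signature, which takes time $O(nt)$.

Two vertices $a,b$ with different signatures form a settled pair. Indeed, if $a\near s$ holds but $b\near s$ does not, then $s\near b$ because $s$ is not bad. The other cases are symmetric. Two vertices with the same signature form a settled pair exactly when the two sets in that signature intersect. So the unsettled pairs are precisely the pairs inside groups whose two sets are disjoint. This gives the listing procedure.

The samples miss a fixed set of at least $h$ vertices with probability at most $(1-h/(2n))^t\le n^{-5}$. Apply this to the set of bad vertices and to the set of splitters of each pair. With probability at least $1-n^{-3}$, each of these sets that has at least $h$ vertices is hit. If this happens and no sample is bad, then (i) holds and there are fewer than $h$ bad vertices.

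Now take a group whose pairs are unsettled, and let $c$ be the number of its vertices that are not bad. Any two of these are related by $\near$ in at least one direction. Every tournament on three vertices has a Hamiltonian path, so among any three of them, one is a splitter of the other two. Counting triples and using (i) gives $\binom c3\le h\binom c2$, so $c\le3h+2$. The group thus has at most $4h+2$ vertices, which proves (ii).
\end{proof}

We next define the pruned search. The \emph{window} of a length $\lambda$ is $\lfloor\lambda/\eta\rfloor$, so lengths up to $\rho$ have windows in $\{0,\dots,q-1\}$.

Let $\mathcal I$ be the family of dyadic intervals $[i2^\ell,(i+1)2^\ell)$, for integers $i,\ell\ge0$, that are contained in $[0,q)$. There are fewer than $2q$ of them, and each window lies in $O(\log n)$ of them. For each $j<q$, fix a partition $\mathcal I_j\subseteq\mathcal I$ of $[0,j+1)$ into $O(\log n)$ intervals. For a source $a$ and $I\in\mathcal I$, let
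\[
X_{a,I}=\{x:\lfloor d(a,x)/\eta\rfloor\in I\},\qquad R_{a,I}=R(X_{a,I}),\qquad R_a=\bigcup_{I\in\mathcal I}R_{a,I}.
\]
The sets $X_{a,I}$ do not depend on the samples, and we never compute them. The sample distances suffice to compute $R_{a,I}$.

The \emph{pruned search} from $a$ is Dijkstra's algorithm with two changes.
\begin{itemize}
\item It stops when no vertex in the queue has label at most $\rho$.
\item When it extracts a vertex $x$ whose label has window $j$, it looks for $I\in\mathcal I_j$ and $s\in R_{a,I}$ with $s\near x$. If they exist, $x$ is \emph{pruned} and its out-edges are ignored. Otherwise $x$ is \emph{expanded} as usual.
\end{itemize}
Let $\lambda_a(x)$ be the label with which $x$ is extracted, or $\infty$ if it is not extracted. Define
\[
\hat d(a,b)=\min\Big(\lambda_a(b),\ \min_{s\in R_a}\big(d(a,s)+d(s,b)\big)\Big).
\]

\begin{lemma}\label{lem:prune}
We always have $\hat d(a,b)\ge d(a,b)$. If $d(a,b)\le\rho$, then
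\[
\hat d(a,b)\le d(a,b)+D+\eta-1.
\]
Suppose also that $|R_{a,I}|\le L$ and $\mu(U(X_{a,I}))\le\theta$ for all $I\in\mathcal I$. Then computing the sets $R_{a,I}$ and running the search from $a$ takes time $\tO(t+mq/t)$. Afterwards, any value $\hat d(a,b)$ can be found in time $\tO(q)$.
\end{lemma}

\begin{proof}
Every finite estimate is the length of a walk, which gives the first claim.

Let $d(a,b)\le\rho$, and fix a shortest path from $a$ to $b$. The search coincides with ordinary Dijkstra, up to radius $\rho$, in the graph obtained by deleting the out-edges of all pruned vertices. So if no vertex of the path is pruned, then $\lambda_a(b)=d(a,b)$.

Otherwise, let $x$ be the first pruned vertex of the path. The path up to $x$ survives the deletion, so $\lambda_a(x)=d(a,x)$. Let $j$ be the window of this length, and let $s$ be a sample that prunes $x$. The window of $d(a,s)$ is at most $j$, so
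\[
d(a,s)\le(j+1)\eta-1\le d(a,x)+\eta-1.
\]
Also $d(s,b)\le d(s,x)+d(x,b)\le D+d(x,b)$. Adding these inequalities gives the second claim.

We turn to the runtime. Each sample lies in $O(\log n)$ sets $X_{a,I}$, and for each of them it is compared with at most $L$ kept samples. So all the sets $R_{a,I}$ are found in time $\tO(t+q)$.

Let $x$ be an expanded vertex whose label has window $j$. Since $d(a,x)\le\lambda_a(x)$, we have $x\in X_{a,I}$ for some $I\in\mathcal I_j$. Since $x$ was not pruned, $x\in U(X_{a,I})$. Hence the expanded vertices have total mass at most $2q\theta$. As $\operatorname{outdeg}(x)\le2m\mu(x)$, the search relaxes at most $4mq\theta=\tO(mq/t)$ edges.

Each extracted vertex other than $a$ is the head of a relaxed edge, and its pruning test takes time $O(L\log n)$. We keep the labels in a balanced search tree. Since $t\le n\le m+1$, the total time is $\tO(t+mq/t)$. Finally, $|R_a|\le2qL$ gives the query time.
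\end{proof}

We can now analyze the whole tester.

\begin{lemma}\label{lem:general}
Whenever Algorithm~\ref{alg:general} returns \Pass\ or \Fail, it is correct. With probability at least $\frac12$, it returns one of these two answers within time $\tO(mt+mnq/t)$.
\end{lemma}

\begin{proof}
The algorithm fails only after computing a min-distance above $D$. If it passes, then settled pairs have min-distance at most $2D$. Unsettled pairs have min-distance at most $2D+\eta-1$, because $\hat d\ge d$.

Apply Lemma~\ref{lem:dominate} to each of the fewer than $2nq\le2n^3$ sets $X_{a,I}$, and apply Lemma~\ref{lem:pairs}. All their conclusions hold with probability at least $1-4n^{-6}-n^{-3}\ge\frac12$. Assume that they do. If some sample is bad, the algorithm fails within time $\tO(mt)$, so assume that none is.

The searches from the samples take time $\tO(mt)$. The pruned searches take time $\tO(nt+mnq/t)$. Listing and checking the $O(nh)$ unsettled pairs takes time $\tO(nt+n^2q/t)$. The total is $\tO(mt+mnq/t)$.

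It remains to rule out \Abort. Let $\{a,b\}$ be unsettled with $d(a,b)\le D$. Every vertex of a shortest path from $a$ to $b$ is a splitter of the pair. By Lemma~\ref{lem:pairs}(i), the path has fewer than $h$ vertices, so $d(a,b)\le\min(D,Wh)=\rho$. Lemma~\ref{lem:prune} now gives $\hat d(a,b)\le2D+\eta-1$. Thus every violating pair has min-distance above $D$, and the algorithm does not abort.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Restart Algorithm~\ref{alg:general} whenever it aborts or exceeds the time bound of Lemma~\ref{lem:general}. This gives a tester that is always correct and has expected runtime $\tO(mt+mnq/t)$.

For the first claim, take $\eta=\lfloor\eps D\rfloor+1$ and $t=\lceil\sqrt{n/\eps}\rceil$. Then $2D+\eta-1\le(2+\eps)D$ and $q\le1/\eps+1$. The expected runtime is $\tO(m\sqrt{n/\eps})$.

For the second claim, take $\eta=1$ and $t=\lceil n^{2/3}W^{1/3}\rceil$. Then passing guarantees $\md(G)\le2D$, and $q\le Wh+1=\tO(Wn/t)$. The expected runtime is
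\[
\tO(mt+mn^2W/t^2)=\tO(mn^{2/3}W^{1/3}).
\]

In either case, if $t>n$ we compute $\md(G)$ exactly in time $\tO(mn)$, which is within the claimed bound. If $t\le n$, then $q=\tO(n)$, so the assumption $q\le n^2$ holds once $n$ exceeds a constant. Lemma~\ref{lem:search} completes the proof.
\end{proof}

\end{document}
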